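\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\kw}[1]{\texttt{#1}}
\newenvironment{code}
  {\begin{tabbing}\qquad\=\qquad\=\qquad\=\qquad\=\kill}
  {\end{tabbing}}

\begin{document}

\title{Ordinal Computations without a Truth Predicate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We give a short proof of \textsc{Koepke}'s theorem that ordinal
  \textsc{Turing} machines with finitely many ordinal parameters compute
  exactly the constructible sets of ordinals. By a reflection argument,
  finitely many fixed formulas generate all of $L$. Each of them is evaluated
  by a few nested loops, so the machine never handles syntax.
\end{abstract}

\section{Introduction.}

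A transitive set can be pictured as a triangular table of bits. List its
members as $a_0, a_1, \ldots$, so that each comes after its own elements, and
let row $\eta$ record which of the earlier sets belong to $a_\eta$.

\begin{center}
  \begin{tabular}{|l|c|c|c|c|}
    \hline
    & $a_0$ & $a_1$ & $a_2$ & $\ldots$\\ \hline
    $a_0=\emptyset$ & & & & \\ \hline
    $a_1=\{a_0\}$ & 1 & & & \\ \hline
    $a_2=\{a_1\}$ & 0 & 1 & & \\ \hline
    $a_3=\{a_0,a_1\}$ & 1 & 1 & 0 & \\ \hline
    $\vdots$ & & & & \\ \hline
  \end{tabular}

  \medskip
  {\small\emph{The first rows of a membership table.}}
\end{center}

A \textsc{Turing} machine whose time and tape are indexed by the ordinals can
store such a table. It can evaluate any \emph{one} formula in it, using a loop
for each quantifier, and append the set defined by the formula as a new row.
We shall see that repeating this for finitely many formulas suffices to prove
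the theorem of \textsc{Peter Koepke} \cite{Koepke}:

\begin{theorem}\label{main}
  The sets $x\subseteq\Ord$ which are ordinal computable from finitely many
  ordinal parameters are exactly those which belong to $L$.
\end{theorem}

Computable sets are constructible by absoluteness. For the converse, note that
a proof in ZF that the levels $L_\alpha$ exist uses only finitely many instances
of Separation. We build these instances into the program. The sets listed by
the machine then form a transitive class in which that proof is valid, and so
every $L_\alpha$ is among them.

The proof in \cite{Koepke} computes a bounded truth predicate for $L$. It needs
a language of nested terms, a calculus of substitutions, and a computable
enumeration of the finite sequences of ordinals along which truth is recursive.
A second proof, by \textsc{Koepke} and \textsc{Martin Koerwien}
\cite{Model,KK}, computes a recursive truth predicate on the ordinals, verifies
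a theory SO of sets of ordinals, and interprets ZFC in SO. \textsc{Koepke} and
\textsc{Ryan Siders} \cite{KS} take the same route for register machines. One
can also work with codes for the levels $L_\alpha$ and a program which
evaluates coded formulas in coded structures; see the monograph of
\textsc{Merlin Carl} \cite{Carl}. As reported in \cite{CSW}, the theorem was
found independently by \textsc{Barnaby Dawson}.

The present proof needs no truth algorithm, no codes for formulas or finite
sequences on the tape, and no auxiliary theory. It assumes nothing about
ordinal machines beyond their definition, and it works with the original single
binary tape. From set theory it takes three textbook facts.

\begin{enumerate}[(F1)]
  \item $L$ is a transitive model of ZF containing all ordinals
  \cite[Chapter 13]{Jech}.

  \item There is a $\Sigma_1$-formula $\sigma$ such that ZF proves
  $\sigma(\alpha,y)\leftrightarrow y=L_\alpha$ for all ordinals $\alpha$ and
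  sets $y$ \cite[Lemma 13.14]{Jech}.

  \item (Reflection) Let $(D_\alpha\mid\alpha\in\Ord)$ be a definable
  increasing sequence of sets, continuous at limits, with union $D$. Then any
  given formula is absolute between $D_\alpha$ and $D$ for arbitrarily large
  $\alpha$ \cite[Theorem IV.7.5]{Kunen}.
\end{enumerate}

Several ideas are borrowed. That finitely many operations generate $L$ is due
to \textsc{Kurt G\"odel} \cite{Goedel}, and \textsc{Gaisi Takeuti}
\cite{Takeuti} carried out that construction by recursion on ordinals. Our
Lemma \ref{finite} is a soft version for which no operations have to be
designed and no normal form theorem is required. It combines the usual argument
for almost universal classes \cite[Chapter 13]{Jech} with the familiar
observation that the minimality of $L$ needs only finitely many axioms
\cite[VI.3]{Kunen}. Minimality is also used in \cite{KK}. The algorithms of
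Section 3 are essentially the register programs of \cite{KS} with set variables
added, and they are stored on interleaved tracks as in \cite{Koepke}. Our
contribution is to let the finiteness of a proof replace the computation of a
truth predicate.

\section{Ordinal \textsc{Turing} Machines}

We work in ZF and recall the machines of \cite{Koepke}. They run ordinary
\textsc{Turing} programs and take inferior limits at limit times.

\begin{definition}
  A \textbf{command} is a tuple $(s,c,c',m,s')$ with \textbf{states}
  $s,s'\in\omega$ and $c,c',m\in\{0,1\}$. A \textbf{program} is a finite set
  $P$ of commands such that, for each $s$, either no command begins with $s$,
  or exactly one begins with $s,0$ and exactly one with $s,1$.
\end{definition}

\begin{definition}\label{computation}
  The \textbf{computation} by $P$ with input $T(0):\Ord\to2$ has at time $t$ a
  state $S(t)$, a head position $H(t)$ and a tape content $T(t):\Ord\to2$.
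  \begin{enumerate}[a)]
    \item $S(0)=H(0)=0$.

    \item If no command begins with $S(t)$, the computation stops. Otherwise
    take the command $(S(t),T(t)_{H(t)},c',m,s')\in P$. The machine writes $c'$
    in cell $H(t)$, enters state $s'$, and moves one cell right if $m=1$ and
    left if $m=0$. A left move from $0$ or from a limit ordinal leads to $0$.

    \item At a limit time $t$,
    \begin{gather*}
      T(t)_\xi=\liminf_{r\to t}T(r)_\xi,\qquad S(t)=\liminf_{r\to t}S(r),\\
      H(t)=\liminf_{r\to t,\ S(r)=S(t)}H(r).
    \end{gather*}
  \end{enumerate}
  We write $P:T(0)\mapsto T(t)$ if the computation stops at time $t$. A set
  $x\subseteq\Ord$ is \textbf{ordinal computable from finitely many ordinal
  parameters} if $P:\chi_z\mapsto\chi_x$ for some program $P$ and some finite
  $z\subseteq\Ord$. Here $\chi$ denotes characteristic functions.
\end{definition}

\begin{lemma}\label{absolute}
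  If $z$ is finite and $P:\chi_z\mapsto\chi_x$, then $x\in L$.
\end{lemma}

\begin{proof}
  Represent a tape content by the set of cells containing $1$. Since
  $P,z\in L$, by (F1) the recursion of Definition \ref{computation} can be
  performed in $L$. Its clauses are absolute, so by induction on $t$ it gives
  the same configurations in $L$ as in $V$. In particular the final tape
  content $x$ is in $L$.
\end{proof}

\section{Ordinal Algorithms}

We introduce a small programming language. Its \emph{ordinal variables}
$\xi,\eta,\ldots$ hold ordinals, and its \emph{set variables} $X,E,\ldots$ hold
sets of ordinals. An ordinal is the set of its predecessors, so all values are
sets of ordinals. We use the same letter for a variable and its current value.

\begin{definition}
  An \textbf{algorithm} is a finite sequence of lines of the forms
  \[ \xi:=0,\qquad \xi:=\xi+1,\qquad X:=X\cup\{\xi\},\qquad
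     \kw{if }\xi\in Y\kw{ goto }j,\qquad \kw{goto }j, \]
  where $Y$ is a variable of either kind. The lines are executed in order,
  except for jumps, and the algorithm stops when it passes beyond the last line.
  At a limit step it resumes at the first line which was executed cofinally
  often. Each variable then holds the set of those ordinals which have belonged
  to it from some step on.
\end{definition}

At a limit, an ordinal variable thus holds an ordinal again, and \emph{a
variable which is no longer being reset holds the union of its values}. The
limit rule depends only on a final segment of the run, so algorithms can be
used as blocks of lines within other algorithms.

We write \kw{if--then} and \kw{while--do} for their usual translations into
consecutive lines. After a limit number of rounds a \kw{while} loop is back at
its first line. If $A$ changes neither $\xi$ nor $\eta$, then
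``\kw{for} $\xi<\eta$ \kw{do} $A$'' stands for
\[ \xi:=0;\quad \kw{while }\xi\in\eta\kw{ do }(A;\ \xi:=\xi+1). \]
This executes $A$ for each $\xi<\eta$ in turn. For example,
``\kw{for} $\xi<\eta$ \kw{do} $\delta:=\delta+1$'' performs
$\delta:=\delta+\eta$. Preceded by $\delta:=0$, it performs $\delta:=\eta$.

A \emph{test} is a block which decides a condition by leaving through one of
two exits, and which changes only auxiliary variables of its own. Conditions
with tests are closed under $\neg$ and $\wedge$, by arranging jumps. They are
closed under $\exists\xi<\eta$, by a \kw{for} loop which is left when a witness
is found.

\begin{lemma}\label{compile}
  For every algorithm with variables $\gamma$ and $X$ there are a program $P$
  and a number $k<\omega$ with the following property. If the algorithm,
  started with any value of $\gamma$ and all other variables empty, stops with
  $X=x$, then $P:\chi_{\{k\gamma+2\}}\mapsto\chi_x$.
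\end{lemma}

\begin{proof}
  Take new variables $Z$ and $\beta$. Prefix the algorithm with
  ``\kw{while} $\gamma\notin Z$ \kw{do} $\gamma:=\gamma+1$'', so that the input
  can be supplied as a singleton in $Z$, all other variables being empty. Then
  insert $\beta:=\beta+1$ after every increment and once more at the end. Since
  $\beta$ counts all increments, its final value is a successor ordinal
  $\theta+1$ which includes the value of every variable as a subset.

  Let $k-1$ be the number of variables. For $i<k$ we say that cell $k\xi+i$
  lies in \emph{column} $\xi$ and on \emph{track} $i$. Note that
  $k(\lambda+n)=\lambda+kn$ for limit $\lambda$ and finite $n$. Each variable
  is stored as a characteristic function on its own track, with $\beta$ on
  track $1$ and $Z$ on track $2$. Track $0$ contains only a $1$ in cell $0$,
  which $P$ writes in its first step.

  \emph{Simulation.} Give the lines disjoint intervals of states, in increasing
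  order. The least state of an interval is used only on entering the line, with
  the head on cell $0$. A line $\kw{goto }j$ just changes the state.

  Every other line has an ordinal argument $\xi$. To execute it, pass through
  the columns as long as the track of $\xi$ shows $1$, erasing these $1$'s if
  the line is $\xi:=0$. The least state of this loop is used exactly on arrival
  at the first cell of a column. So after a limit number $\lambda$ of columns
  the machine is in that state on cell $k\lambda$, and the loop continues
  correctly. It ends in column $\xi$. There, as the line requires, write $1$ on
  the track of $\xi$ or of $X$, or read the bit of $Y$ and remember it in the
  state. Go to the first cell of the column, and move left $k$ times whenever
  that cell contains $0$. The column numbers decrease, so cell $0$ is found in
  finitely many steps. Enter the next line to be executed.

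  After a limit number of lines have been executed, the least state occurring
  cofinally is the entry state of the first line executed cofinally. Hence the
  head is on cell $0$. No cell changes twice during one line, so the tracks
  hold the correct limit values too. By induction, $P$ follows the algorithm to
  its end.

  \emph{Output.} It remains to replace the whole tape content by $\chi_x$. We
  use one more loop, whose least state is used exactly at the start of a round.
  At the start of round $\xi\le\theta$ the following will hold: the head is on
  cell $\xi$, the cells below $\xi$ agree with $\chi_x$, the cells in
  $(\xi,k\xi]$ contain $0$, and the cells above $k\xi$ are as the simulation
  left them. This is true for $\xi=0$. A round has three parts.
  \begin{enumerate}[i.]
    \item Write $1$ and move right to the next $1$. As $\xi\in\beta$, this is
    in cell $k\xi+1$.

    \item Erase the cells $k\xi+1,\ldots,k\xi+k$, remembering the bit
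    $\chi_x(\xi)$ on the track of $X$. Read the next cell $k(\xi+1)+1$. It
    contains $0$ iff $\xi=\theta$.

    \item Move left to the next $1$, which is in cell $\xi$. Write
    $\chi_x(\xi)$ and move right. Stop if $\xi=\theta$.
  \end{enumerate}
  The round takes finitely many steps, visits only cells $\xi+n$ with
  $n<\omega$, and preserves the assertion. At a limit $\lambda\le\theta$ the
  head is on $\lambda=k\lambda$, the cells below $\lambda$ have stabilized, and
  the others are untouched, so the assertion holds again. After round $\theta$
  all columns up to $\theta$ have been processed and the later ones are blank.
  The tape is then $\chi_x$.
\end{proof}

\section{Lists of Sets}

We now store the tables of the introduction, one row after another. For
$\xi<\eta$ let
\[ \langle\xi,\eta\rangle=\Big(\sum_{\zeta<\eta}\zeta\Big)+\xi . \]
Different rows occupy disjoint intervals, so these addresses are distinct. They
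are computed by
\[ \delta:=0;\quad(\kw{for }\zeta<\eta\kw{ do }\delta:=\delta+\zeta);\quad
   \delta:=\delta+\xi . \]

\begin{definition}
  A \textbf{list} is an injective sequence $(a_\eta\mid\eta<\nu)$, where
  $\nu\in\Ord$, such that $a_\eta\subseteq\{a_\xi\mid\xi<\eta\}$ for all
  $\eta<\nu$. Its \textbf{code} consists of $\nu$ and
  \[ E=\{\langle\xi,\eta\rangle\mid\xi<\eta<\nu,\ a_\xi\in a_\eta\}. \]
  For $\mu\le\nu$ let $A_\mu$ be the transitive set $\{a_\xi\mid\xi<\mu\}$.
\end{definition}

As usual, $\varphi^A$ is the $\in$-formula $\varphi$ with its quantifiers
restricted to $A$.

\begin{lemma}\label{test}
  For each fixed $\in$-formula $\varphi$ there is a test which, given the code
  of a list and $\xi_0,\ldots,\xi_l<\mu\le\nu$, decides
  $\varphi^{A_\mu}(a_{\xi_0},\ldots,a_{\xi_l})$.
\end{lemma}

\begin{proof}
  We have $a_\xi=a_\eta$ iff $\xi\notin\eta$ and $\eta\notin\xi$. We have
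  $a_\xi\in a_\eta$ iff $\xi\in\eta$ and $\langle\xi,\eta\rangle\in E$. Now use
  closure under $\neg$, $\wedge$ and $\exists\xi<\mu$.
\end{proof}

\section{A Hierarchy Generated by Finitely Many Formulas}

Let $\Phi$ be a finite set of $\in$-formulas $\varphi(v,\vec p\,)$, each with a
distinguished variable $v$ and a possibly empty tuple $\vec p$ of parameters.
Put $D_0=\emptyset$, take unions at limits, and let
\[ D_{\alpha+1}=D_\alpha\cup
   \big\{\,\{v\in D_\alpha\mid\varphi^{D_\alpha}(v,\vec p\,)\}\ \big|\
   \varphi\in\Phi,\ \vec p\in D_\alpha\,\big\}. \]
By induction each $D_\alpha$ is transitive, and hence so is
$D=\bigcup_{\alpha\in\Ord}D_\alpha$.

\begin{lemma}\label{finite}
  There is a finite $\Phi$ such that $L\subseteq D$ and
  $D_\alpha\in D_{\alpha+1}$ for all $\alpha$.
\end{lemma}

\begin{proof}
  Axiomatize ZF as in \cite{Kunen}: besides Extensionality, Foundation,
  Infinity and Separation, take Pairing, Union, Power Set and Replacement in
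  the forms which only ask for a set \emph{containing} the required elements.
  With $\sigma$ as in (F2), fix a proof from these axioms of the sentence
  \begin{equation}
    \forall\alpha\,(\alpha\text{ is an ordinal}\rightarrow
    \exists y\,\sigma(\alpha,y)). \tag{$*$}
  \end{equation}
  Here ``is an ordinal'' is the usual $\Delta_0$-formula. The proof uses
  finitely many instances
  \[ \forall u,\vec q\ \exists y\,\forall v\,
     \big(v\in y\leftrightarrow v\in u\wedge\psi(v,u,\vec q\,)\big) \]
  of Separation. Let $\Phi$ consist of the corresponding formulas
  $v\in u\wedge\psi$, together with ``$v=v$'' and ``$v$ is an ordinal''.

  The last two formulas give $D_\alpha\in D_{\alpha+1}$ and
  $D_\alpha\cap\Ord\in D_{\alpha+1}$. Since $D_\alpha\cap\Ord$ is an ordinal,
  induction gives $\alpha\subseteq D_\alpha$. So $\Ord\subseteq D$.

  We check that every axiom used in the fixed proof holds in $D$.
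  Extensionality and Foundation hold by transitivity, and Infinity holds since
  $\omega\in D$. Every subset of $D$ is included in some $D_\alpha$, which is
  an element of $D$. This gives Pairing, Union, Power Set and Replacement in
  the chosen forms. For one of the instances of Separation above, let
  $u,\vec q\in D$. By (F3) choose $\alpha$ such that $u,\vec q\in D_\alpha$ and
  $\psi$ is absolute between $D_\alpha$ and $D$. Then
  \[ \{v\in u\mid\psi^D(v,u,\vec q\,)\}
     =\{v\in D_\alpha\mid v\in u\wedge\psi^{D_\alpha}(v,u,\vec q\,)\}
     \in D_{\alpha+1}. \]

  Therefore $(*)$ holds in $D$. For every ordinal $\alpha$ there is thus some
  $y\in D$ with $\sigma^D(\alpha,y)$. As $\sigma$ is $\Sigma_1$ and $D$ is
  transitive, $\sigma(\alpha,y)$ is true, that is, $y=L_\alpha$. So
  $L_\alpha\in D$, and $L\subseteq D$ by transitivity.
\end{proof}

We fix this $\Phi$ from now on. It was read off from one formal proof, chosen
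without reference to $D$. In particular only finitely many formulas have been
relativized to $D$, and the argument takes place in ZF.

\section{An Enumeration Algorithm for $L$}

For each $\varphi(v,p_1,\ldots,p_l)\in\Phi$ we write a block which appends to
the current list all new sets that $\varphi$ defines over $A_\mu$. Abbreviate
$\varphi^{A_\mu}(a_\xi,a_{\pi_1},\ldots,a_{\pi_l})$ by $\varphi[\xi]$. The
conditions below have tests by Lemma \ref{test} and the closure properties of
Section 3.

\begin{code}
  $\kw{Append}_\varphi$:\\
  \>\kw{for} $\pi_1<\mu$ \kw{do} $\ldots$ \kw{for} $\pi_l<\mu$ \kw{do}\\
  \>\>\kw{if} $\neg\exists\eta<\nu\ \forall\xi<\mu\
      (a_\xi\in a_\eta\leftrightarrow\varphi[\xi])$ \kw{then}\\
  \>\>\>\kw{for} $\xi<\mu$ \kw{do} (\kw{if} $\varphi[\xi]$ \kw{then}
      $E:=E\cup\{\langle\xi,\nu\rangle\}$)\\
  \>\>\>$\nu:=\nu+1$
\end{code}

\noindent If $l=0$, the body is executed once. Let
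$\Phi=\{\varphi_1,\ldots,\varphi_n\}$. The main loop starts with an input
$\gamma$ and with the code $\nu=0$, $E=\emptyset$ of the empty list.

\begin{code}
  \kw{Enumerate}:\\
  \>\kw{while} $\gamma\notin\nu$ \kw{do}\\
  \>\>$\mu:=\nu$\\
  \>\>$\kw{Append}_{\varphi_1}$; $\ldots$; $\kw{Append}_{\varphi_n}$
\end{code}

\begin{lemma}\label{enumerate}
  There is an enumeration $(a_\eta\mid\eta\in\Ord)$ of $D$ such that, for every
  input $\gamma$, \kw{Enumerate} stops with the code of a list
  $(a_\eta\mid\eta<\nu)$, where $\nu>\gamma$.
\end{lemma}

\begin{proof}
  First let the main loop run without its stopping condition, so that $\gamma$
  plays no role. We show by induction that at the start of round $\alpha$ the
  variables $\nu,E$ code a list of $D_\alpha$ which extends the earlier lists.
  This is clear for $\alpha=0$. Since $\nu$ and $E$ are never reset, at a limit
  of rounds of the main loop, or of a loop over some $\pi_i$, they code the
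  union of the earlier lists.

  During round $\alpha$ we have $A_\mu=D_\alpha$. Every set listed so far is a
  subset of $D_\alpha$, the old ones by transitivity and the new ones by
  construction. So the outer condition in $\kw{Append}_\varphi$ holds exactly
  when
  \[ y=\{a_\xi\mid\xi<\mu,\ \varphi[\xi]\} \]
  is not yet listed. In that case the next two lines append $y$ as $a_\nu$, and
  the result is again a list. Writing row $\nu$ does not disturb the test for
  $\varphi[\xi]$, which reads only rows below $\mu$. The round treats every
  $\varphi\in\Phi$ and every tuple of parameters from $D_\alpha$, so it ends
  with a list of $D_{\alpha+1}$.

  Since $D_\alpha\in D_{\alpha+1}\setminus D_\alpha$, every round increases
  $\nu$. The union of the lists is therefore an enumeration of $D$ of length
  $\Ord$. With the stopping condition restored, the loop ends after at most
  $\gamma+1$ rounds, and then $\nu>\gamma$.
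\end{proof}

We obtain Theorem \ref{main}, with a single program and a single parameter.

\begin{theorem}
  There is a program $P$ such that the following are equivalent for every set
  $x\subseteq\Ord$:
  \begin{enumerate}[a)]
    \item $x$ is ordinal computable from finitely many ordinal parameters;
    \item $x\in L$;
    \item $P:\chi_{\{\delta\}}\mapsto\chi_x$ for some ordinal $\delta$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Let $P$ and $k$ be given by Lemma \ref{compile} for the following algorithm,
  in which $\rho$ and $X$ are initially empty.
  \begin{code}
    \>\kw{Enumerate}\\
    \>\kw{for} $\xi<\nu$ \kw{do}\\
    \>\>\kw{if} $a_\xi$ is an ordinal \kw{then}\\
    \>\>\>\kw{if} $a_\xi\in a_\gamma$ \kw{then} $X:=X\cup\{\rho\}$\\
    \>\>\>$\rho:=\rho+1$
  \end{code}
  Being an ordinal is absolute for the transitive set $A_\nu$, so Lemma
  \ref{test} supplies the tests. In a list each set occurs once and is preceded
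  by all its elements. Hence the ordinals in it appear in increasing order and
  without gaps, and whenever the loop reaches an ordinal $a_\xi$ we have
  $\rho=a_\xi$. By Lemma \ref{enumerate} the algorithm stops with
  $X=a_\gamma\cap\Ord$.

  Assume b). By Lemmas \ref{finite} and \ref{enumerate}, $x=a_\gamma$ for some
  $\gamma$. Then $P:\chi_{\{k\gamma+2\}}\mapsto\chi_x$, which gives c).
  Trivially c) implies a), and a) implies b) by Lemma \ref{absolute}.
\end{proof}

A satisfaction relation for arbitrary formulas enters this proof only through
the definition of $L$ and the classical facts (F1) and (F2), which involve no
machines. The program itself consults finitely many formulas, all fixed before
it starts.

\end{document}
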